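\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lb}{\lambda}
\newcommand{\too}{\longrightarrow}

\begin{document}
\title{Models of $\mu_{p^2}$ over a normal scheme}
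\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a normal integral $\Z_{(p)}$-scheme of any dimension, with function
field $K$. We classify the finite flat models of $\mu_{p^2,K}$ over $S$ by
explicit vector bundles of rank two. Each model is the kernel of a canonical
isogeny of smooth group schemes extending the Kummer isogeny, although it need
not have a flat subgroup of order $p$. The order $p^2$ is optimal: for every
$n\ge3$ we construct a model of $\mu_{p^n,K}$, over a normal base, which lies in
no smooth model of $\gm^n$. For $n\ge5$ the base can be taken complete local.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.}
The prime $p$ is arbitrary, and base schemes are noetherian $\Z_{(p)}$-schemes.
We write $S$ for a normal integral scheme and $K$ for its function field, of
characteristic $0$ or $p$. A \emph{model} of
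$\mu_{p^n,K}=\Sp K[Z]/(Z^{p^n}-1)$ is a finite flat $S$-group scheme $G$ with
this generic fiber. Its Hopf algebra $\cO(G)$ contains $Z$, because $Z$ is a
$K$-point of the Cartier dual $G^\vee$, which is finite over $S$. The
automorphisms of $\mu_{p^n,K}$ are multiplications by integers, so they extend
to every model. Hence two models are isomorphic exactly when their Hopf algebras
coincide in $K[Z]/(Z^{p^n}-1)$. A \emph{model map} is a homomorphism which is an
isomorphism over $K$. We put
\[
\Exp U=\sum_{i=0}^{p-1}\frac{U^i}{i!},\quad
\Log Z=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(Z-1)^i,\quad
c(U,U')=\frac{(U+U')^p-U^p-U'^p}{p}.
\]
If $J$ is an ideal with $J^p=0$, then $\Exp$ and $\Log$ are inverse isomorphisms
between the groups $J$ and $1+J$. We abbreviate discrete valuation ring to d.v.r.

\bigskip

The Kummer sequence, in its $n$-dimensional form, is
\[
1\too\mu_{p^n}\too\gm^n\overset{\psi_n}{\too}\gm^n\too1,\qquad
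\psi_n(Z_1,\dots,Z_n)=(Z_1^p,\,Z_2^p/Z_1,\,\dots,\,Z_n^p/Z_{n-1}).
\]
Given a model $G$ of $\mu_{p^n,K}$, one wants to extend it to an exact sequence
$0\to G\to\cE\to\cE'\to0$ with $\cE$ and $\cE'$ smooth over $S$.

Tossici \cite{To1} did this for $n=2$ over a d.v.r.\ of unequal characteristic
containing the $p^2$-th roots of unity, where
$\mu_{p^2,K}\simeq(\Z/p^2\Z)_K$. For $p>2$ he also classified the models by three
parameters. In \cite{To2} he extended both results to every d.v.r.\ and every
$p$. Over $p$-adic rings the corresponding Hopf orders had been studied by
Greither \cite{Gr}, Byott \cite{By} and Underwood \cite{Un}. Building on
Sekiguchi and Suwa, M\'ezard, Romagny and Tossici \cite{MRT2} constructed
families of such sequences for all $n$ over any $\Z_{(p)}$-algebra. Their kernels
are successive extensions of groups of order $p$. In \cite{MRT1} they
parametrized the models over a complete d.v.r.\ of unequal characteristic with
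perfect residue field by Breuil--Kisin lattices, and conjectured that their
families contain all of them.

All these classifications are over a d.v.r., whereas the theory of Tate and Oort
\cite{TO} for order $p$ allows bases of any dimension. We extend Tossici's
theorem to every normal base, and we show that in this generality the Kummer
sequence fails to extend for each $n\ge3$. The method of \cite{To1,To2} starts by
writing $G$ as an extension of two groups of order $p$. This is already
impossible over a regular local ring of dimension two (Example \ref{ex}).

We now describe the results. In \S1 we review the case of a d.v.r. In \S2 we
construct the smooth groups. A \emph{lattice} is a locally free $\cO_S$-submodule
$L\subset K^2$ of rank two. Let $L^{[p]}$ be generated by the vectors
$(x_1^p,x_2^p)$, for local sections $(x_1,x_2)$ of $L$. Let
$C(x_1,x_2)=(px_1,px_2-x_1)$ be the differential of $\psi_2$. We call $L$
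\emph{admissible} if
\[
CL\subseteq L^{[p]}\subseteq L .
\]
To such a lattice we attach explicit smooth affine models $\cE(L)$ and
$\cE(L^{[p]})$ of $\gm^2$ with connected fibers. In the other direction, to a
model $G$ of $\mu_{p^2,K}$ we attach
\[
L(G)=\big\{(\langle f,Z^p-1\rangle,\langle f,\Log Z\rangle)\ :\
f\in\cO(G^\vee)\big\}\subseteq\cO_S^2 .
\]
The main result is proved in \S3.

\begin{thmintro}[\ref{main}]
The map $G\mapsto L(G)$ is a bijection from the isomorphism classes of models of
$\mu_{p^2,K}$ over $S$ to the admissible lattices. If $L=L(G)$, there is an exact
sequence
\[
0\too G\too\cE(L)\too\cE(L^{[p]})\too0
\]
whose generic fiber is the Kummer sequence. There is a model map $G\to G'$ if and
only if $L(G)\subseteq L(G')$.
\end{thmintro}

By Cartier duality this also classifies the models of $(\Z/p^2\Z)_K$. Over a
d.v.r.\ with uniformizer $\pi$, the lattice has a basis $(\pi^m,a),(0,\pi^n)$,
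and $m$, $n$, $a\bmod\pi^n$ are Tossici's parameters. His theorem is an input of
our proof. The admissibility condition is analogous to the one for the
Breuil--Kisin lattices of \cite{MRT1} and of Caruso's appendix to \cite{To2}.

In \S4 we turn to higher orders.

\begin{thmintro}[\ref{sharp}]
Let $O$ be a d.v.r.\ of characteristic $0$ and residue characteristic $p$, and
let $n\ge3$. There are a normal integral scheme $S$, flat and of finite type over
$O$, and a model of $\mu_{p^n,K}$ over $S$ which is not a closed subgroup of any
smooth separated $S$-group scheme of finite type with generic fiber
$\mathbb G_{m,K}^n$. If $n\ge5$, such a model also exists over a complete normal
local domain which is flat over $O$.
\end{thmintro}

For $n=1$ the Kummer sequence always extends, as one sees by applying the first
theorem to $G\times_{\mu_p}\mu_{p^2}$. Therefore \emph{the Kummer sequence extends
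for all models of $\mu_{p^n}$ over all normal bases if and only if $n\le2$}. We do
not decide whether it extends locally on the base for $n=3,4$. Our examples have
bases of dimension greater than one, so they do not bear on the conjecture of
\cite{MRT1}.

\section{Models over a d.v.r.}

Let $V$ be a d.v.r.\ with maximal ideal $\fm$ and fraction field $K$. Consider
$\mu,\lb,a\in V$ with $\mu\lb\ne0$ and
\begin{equation}\label{cond}
\lb\mid\mu,\qquad \lb\mid a^p,\qquad \mu^{p-1}\mid p,\qquad
pa-\mu\equiv\frac{p}{\mu^{p-1}}\,a^p\pmod{\lb^p}.
\end{equation}
When $\lb$ is a unit we always take $\lb=1$ and $a=0$.

\begin{thm}[Tossici]\label{tos}
If \eqref{cond} holds, the $V$-subalgebra of $K[Z]/(Z^{p^2}-1)$ generated by
\[
X=\frac{Z^p-1}{\mu},\qquad T=\frac{Z-\Exp(aX)}{\lb}
\]
has basis $X^iT^j$ $(0\le i,j<p)$ and is the Hopf algebra of a model
$G(\mu,\lb,a)$. Every model of $\mu_{p^2,K}$ over $V$ is of this form.
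\end{thm}
\begin{proof}
In residue characteristic $p$ this is the classification theorem of \cite{To2}.
In residue characteristic $0$ the only model is $\mu_{p^2}$.
\end{proof}

We write $L(\mu,\lb,a)=V(\mu,a)+V(0,\lb)$.

\begin{lem}\label{fiber}
Let $G=G(\mu,\lb,a)$ and $X'=(\Log Z-aX)/\lb$. Then $X,X'$ lie in $\cO(G)$ and are
linearly independent modulo $\fm$, and $L(G)=L(\mu,\lb,a)$. If $\mu\in\fm$, then
$X$ is primitive modulo $\fm$. If $\lb\in\fm$, then
\begin{equation}\label{cob}
\Delta X'-X'\otimes1-1\otimes X'\equiv
\pm\frac{a^p}{\lb}\,c(X\otimes1,1\otimes X)\pmod\fm .
\end{equation}
\end{lem}
\begin{proof}
We have $\Delta X=X\otimes1+1\otimes X+\mu X\otimes X$ and
$(Z^p-1,\Log Z)=X(\mu,a)+X'(0,\lb)$. So the formula for $L(G)$ follows from the
independence of $X$ and $X'$, which is clear if $\lb=1$.

Let $\lb\in\fm$ and $J=(a,\lb)$. Then $J^p\subseteq(\lb)$ and $J\subseteq\fm$. As
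$\Log\Exp(aX)-aX\in a^pV[X]$, the element $X'$ is congruent modulo $\fm$ to $T$
plus a polynomial in $X$. This gives the independence. The polynomial
$\Log(ZZ')-\Log Z-\Log Z'$ is $\pm c(Z-1,Z'-1)$ plus terms of degree $>p$ in
$Z-1$ and $Z'-1$. Moreover $Z-1\equiv aX$ modulo $(\lb,a^2)$. Now \eqref{cob}
follows, since $J^{p+1}$, $\lb J^{p-1}$ and $a\mu$ lie in $\lb\fm$.
\end{proof}

We pass from d.v.r.'s to normal rings through a standard fact. A d.v.r.\
\emph{over $S$} will mean a d.v.r.\ of $K$ which dominates a local ring of $S$.

\begin{lem}\label{inter}
A normal local domain $R$ which is not a field is the intersection of the
d.v.r.'s of its fraction field which dominate it.
\end{lem}
\begin{proof}
Let $f\notin R$. As $f$ is not integral over $R$, the ideal $(\fm_R,1/f)$ of
$R[1/f]$ lies in a maximal ideal. The corresponding local ring is dominated by a
d.v.r.\ of the same field \cite[II, 7.1.7]{EGA}. This d.v.r.\ does not contain
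$f$.
\end{proof}

\section{Some smooth group schemes of dimension two}

\subsection{Admissible lattices}
We multiply vectors of $K^2$ coordinatewise. We write $L^p$ for the module spanned
by all products of $p$ elements of $L$. If $x,y$ is a basis of $L$ and $M$ is the
span of $x^p,y^p$, then $M+pL^p=L^{[p]}+pL^p$. In particular this module does not
depend on the basis.

\begin{lem}\label{latdvr}
Let $V$ have residue characteristic $p$. Let $L$ be a lattice over $V$ and define
$M$ from a basis as above. The following are equivalent:
\begin{itemize}
\item[(i)] $L$ is admissible;
\item[(ii)] $M\subseteq L$ and $CL\subseteq L\cap(M+pL^p)$;
\item[(iii)] $L=L(\mu,\lb,a)$ for a triple satisfying \eqref{cond}.
\end{itemize}
In this case $M=L^{[p]}=L(\mu^p,\lb^p,a^p)$.
\end{lem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Each projection $J$ of $L$ satisfies
$J^p\subseteq J$, so $L\subseteq V^2$. Write $L=L(\mu,\lb,a)$ and
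$L'=L(\mu^p,\lb^p,a^p)$. Then
\[
L^p=V(\mu^p,a^p)+\big(0,\lb(a,\lb)^{p-1}\big).
\]
The vector $(\mu^p,a^p)$ lies in $M+pL^p\subseteq L+pV(\mu^p,a^p)$, hence in $L$.
From $CL\subseteq L$ we get $(0,\mu)\in L$. So $\lb\mid\mu$ and $\lb\mid a^p$.

We claim that $pL^p\subseteq\fm L'$. This is clear if $\lb$ is a unit. Otherwise
$a,\lb\in\fm$, and $C(0,\lb)\in L'+pL^p$ gives $p\lb\in\lb^pV+p\lb\fm$. Hence
$\lb^p\mid p\lb$, which proves the claim. Therefore $CL\subseteq L'$, and
$C(\mu,a)\in L'$ is equivalent to the last two conditions of \eqref{cond}. This
proves (iii).

Assume (iii). Then $\lb^{p-1}\mid p$, so $CL\subseteq L'\subseteq L$ and
$pL^p\subseteq\fm L'$. Thus $M+pL^p=L^{[p]}+pL^p=L'$. Nakayama's lemma gives
$M=L^{[p]}=L'$, and (i) follows.
\end{proof}

\begin{lem}\label{lat}
A lattice $L$ on $S$ is admissible if and only if $L_V$ is admissible for every
d.v.r.\ $V$ over $S$. In this case $L\subseteq\cO_S^2$, the module $L^{[p]}$ is a
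lattice, and $(L^{[p]})_V=(L_V)^{[p]}$.
\end{lem}
\begin{proof}
We work over a local ring $R$ of $S$ and with the $V$ which dominate it.

Suppose that $p$ is invertible in $R$. We show that $R^2$ is the only admissible
lattice, which suffices by \ref{inter}. An admissible $L$ is stable under $p$-th
powers, so $L\subseteq R^2$ by normality. Since $\det C$ is a unit,
$CL=L^{[p]}=L$. By Nakayama's lemma the first projection of $L$ is $R$. Applying
$p-C$ we find $(0,1)\in L$, so $L=R^2$.

Suppose that $p\in\fm_R$, and define $M$ from a basis of $L$. If $L$ is
admissible, then each $L_V$ satisfies \ref{latdvr}(ii). If each $L_V$ is
admissible, then $M_V=(L_V)^{[p]}$. So $M$ is free of rank two, and \ref{inter}
gives $L^{[p]}=M$ and $CL\subseteq M\subseteq L$.
\end{proof}

\subsection{Explicit description of $\cE(L)$}
Let $L\subseteq\cO_S^2$ be a lattice whose projections $J_1,J_2$ satisfy
\begin{equation}\label{good}
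(0,J_1)\subseteq L,\qquad (0,J_2^p)\subseteq L .
\end{equation}
If $L$ is admissible, then $L$ and $L^{[p]}$ both satisfy \eqref{good}, as one
checks over each d.v.r. We define $\cE(L)$ as the spectrum of the
$\cO_S$-subalgebra of $K[Z_1^{\pm1},Z_2^{\pm1}]$ generated by
\[
Z_1^{\pm1},\quad Z_2^{\pm1},\quad \varphi(Z_1-1,\Log Z_2),\quad
\varphi(0,(Z_2-1)^p)\qquad(\varphi\in L^\vee).
\]

\begin{prop}\label{smooth}
The scheme $\cE(L)$ is a smooth affine $S$-group scheme with connected fibers and
generic fiber $\gm^2$. For every d.v.r.\ $V$ over $S$ we have
$\cE(L)_V=\cE(L_V)$.
\end{prop}
\begin{proof}
We may assume that $S=\Sp R$ and that $L$ has a basis $x,y$. Let $A$ be a
torsion-free $R$-algebra. Then
\begin{equation}\label{points}
\cE(L)(A)=\{(z_1,z_2)\in(A^\times)^2:\ z_2-1\in J_2A,\
(z_1-1,\Log z_2)\in LA\}.
\end{equation}
Indeed $z_2-1\in J_2A$ implies $(0,(z_2-1)^p)\in LA$ by \eqref{good}. Conversely,
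for a point of $\cE(L)$ both $(z_2-1)^p$ and $\Log z_2$ vanish in $A/J_2A$, so
$z_2=1$ there.

Put $d=\Log'(Z_2)\cdot\Log(Z_2)/(Z_2-1)$. The algebra
\[
R[Z_1^{\pm1},Z_2^{\pm1},d^{-1},U_1,U_2]\big/
\big((Z_1-1,\Log Z_2)-U_1x-U_2y\big)
\]
is \'etale over $R[U_1,U_2]$, hence torsion-free. In it $Z_2-1$ lies in the ideal
generated by $J_2$. So it equals $\cO(\cE(L))[d^{-1}]$. Since $J_1\subseteq J_2$,
we have $Z_1=Z_2=d=1$ on the fibers of $\cE(L)$ over the zero locus of $J_2$.
These fibers therefore lie in a smooth open subscheme, and they are affine
planes. Away from this locus $L=J_1\oplus\cO_S$ by \eqref{good}. There $J_1$ is
locally generated by one element $\mu$, and
$\cE(L)=\Sp R[X,(1+\mu X)^{-1}]\times\gm$. Thus $\cE(L)$ is smooth with connected
fibers. Flatness gives the assertion on base change.

It remains to see that \eqref{points} is a subgroup of $(A^\times)^2$. For
$b\in J_1$ and $(l_1,l_2)\in L$ we have $(bl_1,0)=b(l_1,l_2)-(0,bl_2)\in L$. Hence
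$J_1^2\oplus J_2^p\subseteq L$. It follows that
$(z_1,z_2)\mapsto(z_1-1,\Log z_2)$ is a homomorphism to $A^2/LA$ on the group of
pairs of units with $z_i-1\in J_iA$. Its kernel is \eqref{points}.
\end{proof}

Over a d.v.r., let $L=L(\mu,\lb,a)$ with $\lb\mid\mu$ and $\lb\mid a^p$. Then
\eqref{points} shows that
\begin{equation}\label{SS}
\cE(L)=\Sp V[X,T,Z_1^{-1},Z_2^{-1}],\qquad Z_1=1+\mu X,\quad
Z_2=\Exp(aX)+\lb T .
\end{equation}
This is one of the groups of Sekiguchi and Suwa \cite{SS} used in \cite{To1}.

\subsection{The isogeny}

\begin{prop}\label{isog}
Let $L$ be admissible. Then $\psi_2$ extends to a faithfully flat homomorphism
$\cE(L)\to\cE(L^{[p]})$. Its kernel $G(L)$ is a model of $\mu_{p^2,K}$. If
$L_V=L(\mu,\lb,a)$, then $G(L)_V=G(\mu,\lb,a)$.
\end{prop}
\begin{proof}
First let $S=\Sp V$. This case is in \cite{To2}, but we need the target
explicitly. Put $P=(Z_1^p-1)/\mu^p\in V[X]$. By \eqref{SS} we must show that
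\begin{equation}\label{key}
Z_2^p/Z_1\equiv\Exp(a^pP)\pmod{\lb^p}.
\end{equation}
The Artin--Hasse series satisfies $E_p(U)^p=\exp(pU)E_p(U^p)$ and
$E_p(U)\equiv\Exp U$ modulo $U^p$. Hence
\[
(\Exp U)^p\equiv\Exp(pU)\Exp(U^p)\pmod{(pU^p,U^{p^2})}.
\]
We now compute modulo $\lb^p$, using $\lb^p\mid p\lb$. We get
$Z_2^p\equiv\Exp(paX)\Exp(a^pX^p)$. Since $pa$, $a^p$ and $\mu$ are multiples of
$\lb$, it follows that
\[
Z_2^p/Z_1\equiv\Exp\big(paX+a^pX^p-\Log Z_1\big).
\]
Let $\ell=\mu^{-1}\Log Z_1$. Then $\ell\equiv X$ modulo $\mu$, and
$P\equiv X^p+p\mu^{1-p}\ell$ modulo $p$. So \eqref{cond} gives
\[
a^pP\equiv a^pX^p+(pa-\mu)\ell\equiv a^pX^p+paX-\Log Z_1\pmod{\lb^p},
\]
which proves \eqref{key}. The kernel is defined by $P$ and
$\lb^{-p}(Z_2^p-Z_1\Exp(a^pP))$. These are monic of degree $p$ in $X$ and in $T$
respectively, so the kernel is $G(\mu,\lb,a)$.

Now let $S$ be arbitrary. The flat algebra $\cO(\cE(L))$ is the intersection of
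its localizations at the points of codimension one of $S$. Hence $\psi_2$
extends. Every non-generic point of $S$ is the center of a d.v.r.\ over $S$. So,
by \ref{lat}, \ref{smooth} and the first case, all fibers of the kernel have order
$p^2$. Our groups have smooth connected fibers of dimension two, so the map is
faithfully flat on each fiber, hence faithfully flat. Its kernel is flat,
separated and quasi-finite of constant rank, and is therefore finite
\cite[II, 1.19]{DR}.
\end{proof}

\section{Models of $\mu_{p^2,K}$}

\subsection{The lattice of a model}
By its definition, $L(G)$ generates $L(G_V)$ over any d.v.r.\ $V$ over $S$. The
parameters $\mu,\lb,a$ of $G_V$ depend on $V$, and they need not come from
functions on $S$. We show that one basis nevertheless serves for all $V$ with a
given center.

\begin{prop}\label{free}
For every model $G$ of $\mu_{p^2,K}$, the module $L(G)$ is an admissible lattice.
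\end{prop}
\begin{proof}
By \ref{tos}, \ref{fiber}, \ref{latdvr} and \ref{lat} it suffices to show that
$L(G)$ is locally free. Let $S=\Sp R$ be local with residue field $k$, and not a
field. For each $V$ dominating $R$ we have the functions $X,X'$ on $G_V$. We will
find $f,g\in\cO(G^\vee)$ such that
\begin{equation}\label{unit}
\langle f,X\rangle\langle g,X'\rangle-\langle f,X'\rangle\langle g,X\rangle
\in V^\times\quad\text{for every such }V.
\end{equation}
The images of $f,g$ then form a basis of every $L(G_V)$, hence of $L(G)$ by
\ref{inter}. Such $f,g$ clearly exist if, on the special fiber, the span of
$X,X'$ is the scalar extension of a plane in $\cO(G_k)$ independent of $V$.

Let $\Pi\subset\cO(G_k)$ be the space of primitive elements, that is,
$\Lie(G_k^\vee)$. The Frobenius kernel of $G_k^\vee$ has order $p^{\dim\Pi}$. So
$\dim\Pi\le2$, with equality only if $G_k^\vee$ is killed by Frobenius. Note that
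$\mu$ is a unit exactly when $Z^p\neq1$ on $G_k$, and $\lb$ is a unit exactly
when $Z\ne1$ on $G_k$. We distinguish three cases, which do not depend on $V$.

\emph{Case $Z^p\ne1$.} Then $X,X'$ span the same plane as $Z^p-1,\Log Z$.

\emph{Case $Z^p=1$, $Z\neq1$.} Then $G_k^\vee$ is disconnected, so $\dim\Pi\le1$.
As $X$ is primitive and $X'=\Log Z$, the plane is $\Pi+k\Log Z$.

\emph{Case $Z=1$.} Let $\gamma$ be the residue of $a^p/\lb$. We compute on the
special fiber of $G_V$, with a linear form $f$ such that $\langle f,1\rangle=0$.
Since $X$ is primitive, $\langle f^j,X^i\rangle=0$ for $i<j$, and
$\langle f^j,X^j\rangle=j!\langle f,X\rangle^j$. Pairing \eqref{cob} with
$f^{p-1}\otimes f$ we obtain
\begin{equation}\label{fp}
\langle f^p,X\rangle=0,\qquad
\langle f^p,X'\rangle=\pm\gamma\langle f,X\rangle^p .
\end{equation}
If $\dim\Pi=2$, then $f^p=0$ for all such $f$. So $\gamma=0$, the element $X'$ is
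primitive, and the plane is $\Pi$. If $\dim\Pi=1$, then $X$ spans $\Pi$ and $X'$
is not primitive, so $\gamma\ne0$ for every $V$. Choose $f\in\cO(G^\vee)$ with
$\langle f,1\rangle=0$ which is nonzero on $\Pi$. By \eqref{fp}, the pair $f$,
$g=f^p$ satisfies \eqref{unit}.
\end{proof}

\subsection{Classification of models of $\mu_{p^2,K}$}

\begin{thm}\label{main}
The maps $G\mapsto L(G)$ and $L\mapsto G(L)$ are inverse bijections between the
isomorphism classes of models of $\mu_{p^2,K}$ over $S$ and the admissible
lattices. For $L=L(G)$ the sequence
\[
0\too G\too\cE(L)\too\cE(L^{[p]})\too0
\]
is exact, and its generic fiber is the Kummer sequence. There is a model map
$G\to G'$ if and only if $L(G)\subseteq L(G')$.
\end{thm}
\begin{proof}
The two maps are well defined by \ref{free} and \ref{isog}. They are inverse at
the points of codimension one by \ref{tos}, \ref{fiber} and \ref{isog}. Lattices
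and Hopf algebras of models are locally free, so they are determined by their
stalks at these points. This proves the first two assertions.

A model map can be composed with an automorphism so as to be the identity over
$K$. It then gives $\cO(G^\vee)\subseteq\cO(G'^\vee)$, hence
$L(G)\subseteq L(G')$. Conversely, $L\subseteq L'$ gives
$\cO(\cE(L'))\subseteq\cO(\cE(L))$, hence $\cO(G(L'))\subseteq\cO(G(L))$.
\end{proof}

\begin{ex}\label{ex}
Let $O$ be a d.v.r.\ with uniformizer $\pi$ such that $\pi^{2p^2}\mid p$. Let
$R=O[[t]]$ and $\mu=\pi^{2p}$, and let $L$ have basis $(\mu t,\pi),(\mu\pi,0)$.
Then
\[
CL\subseteq(\mu\pi)^pR\oplus\pi^{2p}R\subseteq L^{[p]}
\subseteq\mu\pi R\oplus\pi^2R\subseteq L ,
\]
so $L$ is admissible. Suppose that $G(L)$ had a finite flat subgroup of order $p$.
The Hopf algebra of the quotient would be a direct summand of $\cO(G(L))$. It
would equal $R[(Z^p-1)/\mu]$ in codimension one, hence everywhere. The first
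projection of $L$ would then be $(\mu)$, whereas it is $\mu\cdot(t,\pi)$. So $G(L)$
is not an extension of groups of order $p$.
\end{ex}

\section{Models of $\mu_{p^n,K}$ for $n\ge3$}

Fix $n\ge3$ and a d.v.r.\ $O$ of characteristic $0$, with uniformizer $\pi$ and
residue field $k$ of characteristic $p$. We construct a model depending on many
parameters. A smooth model of $\gm^n$ containing it must have two characters with
prescribed differentials. We then show that these cannot coexist.

\subsection{The base rings}
Take variables $x_{ij}$ $(1\le j\le i\le n)$ and $N_{ij}$ $(1\le j<i\le n)$. Put
\[
\sigma_n=1,\quad \theta_{ij}=\sigma_i^{p^j}x_{ij},\quad \lb_i=\theta_{ii},\quad
\sigma_{i-1}=\lb_i^2,\quad \nu=\lb_n,\quad \delta=\lb_1\cdots\lb_n ,
\]
and consider the relations
\begin{equation}\label{rel}
x_{ij}^p=\sum_{m=j+1}^{i}\sigma_i^{\,p^m-p^{j+1}}x_{im}N_{mj}\qquad(j<i).
\end{equation}
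For an integer $M\ge2$, to be fixed later, define
\[
R=O[q,x,N]/(\pi-q\delta^M,\ \text{relations \eqref{rel}}),\qquad R_1=R/(q),\qquad
R_0=R_1/(x_{ij}:i\le n-2).
\]
The $k$-algebra $R_1$ does not depend on $M$. Let $\fq\subset R_0$ be generated by
the $x_{n-1,j}$.

\begin{lem}
The rings $R$, $R_1$, $R_0$ and $R_0/\fq$ are normal domains, and
$R[1/\delta]=O[x,1/\delta]$.
\end{lem}
\begin{proof}
The relations \eqref{rel} are successive monic equations for
$x_{i,i-1},\dots,x_{i1}$. So $R$ is finite free over
$O[q,x_{11},\dots,x_{nn},N]/(\pi-q\delta^M)$. Hence $R$ is Cohen--Macaulay, and
$\delta,\prod_jN_{j+1,j}$ is a regular sequence. Once $\delta$ is inverted, the
equations determine $q$ and the $N_{ij}$. This computes $R[1/\delta]$ and shows
that $R$ is a domain.

Consider a point where $\delta=0$ and all $N_{j+1,j}\ne0$. There $p=0$, and the
Jacobian matrix of \eqref{rel} with respect to the $x_{i,j+1}$ is triangular with
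diagonal entries $\pm N_{j+1,j}$. So \eqref{rel} defines a smooth $O$-scheme at
this point. On it $\pi-q\delta^M$ is not in the square of the maximal ideal. Thus
$R$ is regular in codimension one, hence normal. The same argument applies to the
other rings, with $\delta$ replaced by the product of the surviving $x_{ii}$.
\end{proof}

Let $\Theta=(\theta_{ij})$ and $N=(N_{ij})$ be the lower triangular matrices with
these entries, and let $\Lambda=\operatorname{diag}(\lb_i^p)$. A superscript $(p)$
denotes the Frobenius twist, and for a matrix the entrywise $p$-th power. By
\eqref{rel} we have $\Theta^{(p)}=\Theta N+\Lambda$. Put
\[
B=\Theta^{-1}\Theta^{(p)}=N+\Theta^{-1}\Lambda .
\]
The $j$-th column of $\Theta^{-1}$ has denominator $\lb_j\cdots\lb_n$, and
$\lb_{j+1}\cdots\lb_n$ divides $\sigma_j$. So $B$ has entries in $R$, and the
$j$-th column of $B-N$ is divisible by $x_{jj}$. Also $B_{nn}=\nu^{p-1}$.
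(Matrices with $\Theta^{-1}\Theta^{(p)}$ integral were used by Koch \cite{Ko} to
construct Hopf orders in characteristic $p$.)

Let $g_t$ be the elementary matrix such that $\Theta g_t$ is obtained by adding
$t$ times column $n-1$ to column $n-2$. Then $\Theta\mapsto\Theta g_t$ defines an
action of $\mathbb G_a$ on $R[1/\delta]$. It is polynomial in the $x_{ij}$, and it
fixes $q$, the $\lb_i$ and the first $n-2$ rows. For some matrix $W$ over $R[t]$,
it sends
\begin{equation}\label{act}
N\longmapsto g_t^{-1}\big(Ng_t^{(p)}+\Theta^{-1}\Lambda(g_t^{(p)}-1)
+p\Theta^{-1}W\big).
\end{equation}
As $q\delta^M\mid p$, the action preserves $R$. It passes to $R_1$, $R_0$ and
$R_0/\fq$.

\subsection{Explicit description of the model}
We first work over $R_1$. Let $\fg$ be the abelian $p$-Lie algebra with basis
$e_1,\dots,e_n$ and $e_j^{[p]}=\sum_mB_{mj}e_m$. It is the module $\Theta R_1^n$
with the coordinatewise $p$-th power. The $i$-th row $\theta_i$ of $\Theta$ is a
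$p$-morphism from $\fg_i=\fg/(e_{i+1},\dots,e_n)$ to $\Lie\gm$. By
\cite[VII$_{\rm A}$, \S7]{SGA}, $\fg_i$ is the Lie algebra of a finite flat group
$P_i$ of height one, and $\theta_i$ is the differential of a character $\chi_i$ of
$P_i$.

Modulo $\lb_i$ the form $\theta_i$ factors through $\fg_{i-1}$. So
$\chi_i=F_i+\lb_iT_i$, with $T_i\in\cO(P_i)$ and with $F_i\in\cO(P_{i-1})$ equal to
$1$ at the origin. Then $dT_i(e_i)=1$, and therefore
\[
\cO(P_i)=R_1[T_1,\dots,T_i]/(T_1^p,\dots,T_i^p),\qquad F_i^p=1,
\]
\begin{equation}\label{comult}
\Delta T_i=F_i\otimes T_i+T_i\otimes F_i+\lb_iT_i\otimes T_i
+(F_i\otimes F_i-\Delta F_i)/\lb_i .
\end{equation}

\begin{lem}\label{model}
There is a $\mathbb G_a$-equivariant model $G$ of $\mu_{p^n}$ over $R_1$ such that,
over $R_0$,
\[
\cO(G)=\cO(P_{n-1})[T_n]/(T_n^p-h),\qquad
h=(\chi_{n-1}-1)/\nu^p\in\fq\,\cO(P_{n-1}).
\]
Modulo $\fq$ this gives an equivariant isomorphism of groups $G\simeq P_n$, under
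which $Z=\chi_n$. If $M$ is large, $G$ lifts to an equivariant model over $R$.
\end{lem}
\begin{proof}
Let $\fa_i$ be the ideal generated by the entries of $\theta_i$, so that
$\chi_i\equiv1$ modulo $\fa_i$. Put $\fb_1=0$ and $\fb_i=\lb_i^{-p}\fa_{i-1}$. Since
$\fa_{i-1}\subseteq(\lb_i^{2p})$, we have $\fb_i\subseteq\fa_i$. We construct by
induction models $G_i$ of $\mu_{p^i}$, with coordinates $Z_i$ satisfying
$Z_i^p=Z_{i-1}$, and isomorphisms $G_i\simeq P_i$ modulo $\fb_i$ under which
$Z_i=\chi_i$.

Start with $G_1=P_1$. Choose $\tilde F\in\cO(G_{i-1})$, equal to $1$ at the origin,
which corresponds to $F_i$ modulo $\fb_{i-1}$. Put
$\tilde T=(Z_i-\tilde F)/\lb_i$ and $\cO(G_i)=\cO(G_{i-1})[\tilde T]$. Both $Z_{i-1}$
and $\tilde F^p$ are $1$ modulo $\fa_{i-1}$, so
\[
\tilde T^p=(Z_{i-1}-\tilde F^p)/\lb_i^p\in\fb_i\cO(G_{i-1}).
\]
Formula \eqref{comult} holds for $\tilde F,\tilde T$. Its last term is integral,
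and it corresponds to the one for $F_i$ modulo
$\lb_i^{-1}\fa_{i-1}\subseteq\fb_i$. Hence $G_i$ is a model, and
$\tilde T\mapsto T_i$ is the required isomorphism.

Other choices of $F_i,\tilde F$ change $T_i,\tilde T$ by elements of
$\cO(P_{i-1}),\cO(G_{i-1})$ which correspond modulo $\fb_i$. So the result depends
only on the module $\Theta R_1^n$, and is equivariant. Take $G=G_n$. In $R_0$ we
have $\fb_{n-1}=0$ and $\fb_n\subseteq\fq$, which gives the stated description.

We now lift $G$. The algebra $\cO(G^\vee)\subseteq R_1^{p^n}$ is spanned by the
columns of a square matrix $Q$, with $\delta^dQ^{-1}$ integral for some $d\ge1$.
Take $M=3d+1$, and note that $R/(\delta^M)=R_1[q]/(\delta^M)$. Let
$H\subseteq R^{p^n}$ be the preimage of the span of $Q$ modulo $\delta^d$. Where
$\delta\neq0$, the module $H$ is the Hopf algebra of $\Z/p^n\Z$. Near $\delta=0$ it
is freely spanned by any lift $\tilde Q$ of $Q\bmod\delta^M$, and
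$\delta^d\tilde Q^{-1}\equiv\delta^dQ^{-1}$ modulo $\delta^{M-d}$.

The structure constants of the Hopf algebra in this basis are polynomials in the
entries of $\tilde Q$ and $\tilde Q^{-1}$, of degree at most two in the latter.
They are integral for $Q$, and $M-d\ge2d$, so they are integral for $\tilde Q$.
Thus the Cartier dual of $\Sp H$ is a model which lifts $G$. It is equivariant,
because by \eqref{act} the actions on $R$ and on $R_1[q]$ agree modulo $\delta^d$.
\end{proof}

From now on $(S,G)$ is one of the following two pairs.

\emph{The global pair.} Let $Y$ be an elliptic curve over $O$ with supersingular
special fiber, obtained by lifting such a curve from $\F_p$. Cover $Y$ by two
affine opens $Y_1,Y_2$, and let $t\in\cO(Y_1\cap Y_2)$ represent a generator of
$H^1(Y,\cO_Y)$. On $Y_k$ the \v Cech cocycle $t^p$ is a coboundary, and $t$ is not.
We glue $Y_1\times\Sp R$ and $Y_2\times\Sp R$ by the rule
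$\Theta^{(2)}=\Theta^{(1)}g_t$. This gives a normal integral scheme $S$, flat and
of finite type over $O$, with a model $G$.

\emph{The local pair.} Let $S$ be the spectrum of the completion of $R$ at the
maximal ideal $(q,x,N)$. It is normal because $R$ is excellent.

In both cases $R_0$ defines a normal integral closed subscheme $S_0\subset S$. On
it we have the ideal $\fq$, the bundle $\fg$ and the forms
$\theta_{n-1},\theta_n$. By a \emph{chart} we mean the completion of $R_0$ in the
local case, and the localization of $\cO(Y_{i,k})\otimes_kR_0$ at $1+\fq$ in the
global case. A chart $A$ is a normal domain, and $\fq$ is a prime ideal contained
in its Jacobson radical.

\subsection{Two characters}
We suppose, for a contradiction, that $G$ is a closed subgroup of a smooth
separated $S$-group scheme $E$ of finite type with $E_K\simeq\gm^n$. Then $E$ is
commutative.

Every character of $E_K$ extends to the identity component $E^0$. Indeed $E^0$ is
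normal. Over a point of codimension one of $S$, the character is a unit times a
power of a uniformizer, and evaluation at the origin shows that the exponent is
zero. We call these simply \emph{characters}. Choose one, again denoted by $Z$,
which extends the coordinate $Z$ of $G_K$.

Over $S_0$ the group $G$ is infinitesimal. Modulo $\fq$ it is the Frobenius kernel
of $E$, by \ref{model}. Hence
\begin{equation}\label{first}
\Lie E=\fg\quad\text{and}\quad dZ=\theta_n\qquad\text{modulo }\fq .
\end{equation}
Over a chart, lifts of $T_1,\dots,T_n$ are coordinates on the formal group of $E$.

\begin{lem}\label{toral}
Let $\kappa$ be the function field of $S_0$. Every $p$-morphism
$\Lie E_{\bar\kappa}\to\Lie\mathbb G_{m,\bar\kappa}$ is the differential of a
character.
\end{lem}
\begin{proof}
Choose a complete d.v.r.\ $V$, with algebraically closed residue field $\kappa'$,
which contains and dominates the local ring of $S$ at the generic point of $S_0$.
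We may work over $\kappa'$. The $p$-morphisms form the $\F_p$-dual of
$\operatorname{Hom}(\mu_p,E_{\kappa'})$. So it suffices to show that, for each
nonzero $j:\mu_p\to E_{\kappa'}$, some character is nontrivial on the image of $j$.

As $E$ is smooth, $j$ lifts successively modulo the powers of $\fm_V$
\cite[IX, 3.6]{SGA}. As $\mu_p$ is finite, it lifts to $V$. The lift is nonzero on
the generic fiber, since $E$ is separated. Its composite with some character is
therefore a nonzero homomorphism $\mu_{p,V}\to\gm$, and this remains nonzero over
$\kappa'$.
\end{proof}

We need a small part of Cartier's theory of curves \cite{La}. Over an algebra $A'$
over a chart, a \emph{curve} is a pointed morphism $\gamma$ from the formal line
with coordinate $s$ to $E_{A'}$. The map $\prod_{j}(1-c_js^j)^{-1}\mapsto(c_1,c_p)$
is a homomorphism from $1+sA'[[s]]$ to the group of Witt vectors $W_2(A')$, where
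\[
(z,\xi)+(z',\xi')=(z+z',\ \xi+\xi'-c(z,z')).
\]
For a character $\chi$, let $\langle\chi,\gamma\rangle\in W_2(A')$ be the image of
$\chi\circ\gamma$. Its first component is the value of $d\chi$ on the tangent
vector $\dot\gamma$.

Let $\gamma_1,\dots,\gamma_n$ be curves whose tangent vectors form a basis, and
write $\langle\chi,\gamma_m\rangle=(z_m,\xi_m)$. By successive approximation, any
curve $\gamma$ is a sum $\sum_{j\ge1}\sum_m\gamma_m(c_{jm}s^j)$ in $E$. Only $j=1$
and $j=p$ contribute to $\langle\chi,\gamma\rangle$. So if
$\dot\gamma=\sum b_m\dot\gamma_m$, there is a vector $w\in\Lie E_{A'}$,
\emph{independent of $\chi$}, such that
\begin{equation}\label{curve}
\langle\chi,\gamma\rangle=\sum_m(b_mz_m,\ b_m^p\xi_m)+(0,d\chi(w)).
\end{equation}

A curve $\gamma$ is the same as a group-like series $\sum D_js^j$ of
distributions on $E$. In characteristic $p$ the series $\sum D_j^ps^j$ is again
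group-like. It defines a curve $\gamma^{[p]}$ with tangent vector
$\dot\gamma^{[p]}$. Characters are multiplicative on distributions, so
\begin{equation}\label{frob}
\langle\chi,\gamma\rangle=(z,\xi)\quad\Longrightarrow\quad
\langle\chi,\gamma^{[p]}\rangle=(z^p,\xi^p).
\end{equation}

\begin{prop}\label{second}
There is a character $Z'$ such that, over every chart:
\begin{itemize}
\item[(a)] $dZ'$ takes values in $\fq$, and the induced map
$\fg/\fq\fg\to\fq/\fq^2$ is $\theta_{n-1}$;
\item[(b)] both components of $\langle Z',\gamma\rangle$ lie in $\fq$, for every
curve $\gamma$.
\end{itemize}
\end{prop}
\begin{proof}
Let $A$ be a chart and let $E'=E_A/G_A$, a smooth group scheme. The quotient map is
flat, and $G$ is the preimage of the origin. So the cotangent space of $E'$ has a
basis given by the equations
\[
T_1^p,\ \dots,\ T_{n-1}^p,\ T_n^p-h
\]
of $G$. Let $f_1,\dots,f_n$ be the dual basis. The $p$-morphism
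$\Lie E\to\Lie E'$ is $x\mapsto-dh(x)f_n$, and $dh\ne0$. Hence $f_n^{[p]}=rf_n$ for
some $r\in A$. Modulo $\fq$ we have $E'=E^{(p)}$ and $f_n=e_n^{(p)}$. Therefore
$r\equiv\nu^{p(p-1)}$ modulo $\fq$.

Choose $u\in\bar\kappa$ with $u^{p-1}=r$. Then $u\,dh$ is a $p$-morphism, so by
\ref{toral} it equals $dZ'$ for a character $Z'$. It follows that $u\in\kappa$, and
then $u\in A$ by normality. In the domain $A/\fq$ we get $u=\epsilon\nu^p$ with
$\epsilon\in\F_p^\times$. As $\nu^ph=\chi_{n-1}-1$, the form $dZ'$ induces
$\epsilon\theta_{n-1}$.

Up to $\F_p^\times$, the form $dZ'$ is the only nonzero $p$-morphism which vanishes
on $\Lie G_\kappa=\ker dh$. So the same $Z'$ serves for both charts in the global
case. The two constants $\epsilon$ agree, because $\theta_{n-1}$ generates
$\fq/\fq^2\neq0$ where $\nu$ is invertible. Replacing $Z'$ by a power we obtain
(a).

For (b) we work over the fraction field of $A/\fq$, with curves $\gamma_m$ tangent
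to $e_m$. Write $\langle Z',\gamma_m\rangle=(0,\xi_m)$. Applying \eqref{curve} and
\eqref{frob} to $\gamma_j^{[p]}$ gives
\[
\xi_n^p=\nu^{p(p-1)}\xi_n,\qquad \xi_j^p=\sum_{m>j}N_{mj}^p\xi_m\quad(j<n).
\]
So $\xi_n\in\F_p\nu^p$. We have $\langle Z^p,\gamma_n\rangle=(0,\nu^p)$, and
$d(Z^p)=0$ on $S_0$. Multiplying $Z'$ by a power of $Z^p$, we keep (a) and get
$\xi_n=0$. Then all the $\xi_m$ vanish, and (b) follows from \eqref{curve}.
\end{proof}

\subsection{Case of the global pair, $n\ge3$}\label{glob}
Put $a=n-2$, $b=n-1$ and $y_j=x_{nj}$. On the overlap of the two charts
\[
e_a^{(2)}=e_a^{(1)}+te_b,\qquad y_a^{(2)}=y_a^{(1)}+ty_b ,
\]
while the other $e_j$ and $y_j$ agree. Let $\cD\subset S_0$ be defined by $\fq$, all
the $N_{ij}$, and the $y_j$ with $j<a$. By \eqref{act} this does not depend on the
chart. By \eqref{rel},
\[
\cO_\cD=\cT[\nu],\qquad \cT=\cO_{Y_k}[y_a,y_b]/(y_a^p,y_b^p),
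\]
and $(\fq/\fq^2)|_\cD$ is free on the $x_{n-1,j}$ in each chart. Hence
$\theta_{n-1}:\fg/(e_n)\to\fq/\fq^2$ is an isomorphism on the open subscheme
$\nu\ne0$ of $\cD$.

On the $i$-th chart choose curves $\gamma_j^{(i)}$ tangent to $e_j^{(i)}$ modulo
$\fq$. The second components of $\langle Z,\gamma^{(i)}_j\rangle$ and
$\langle Z',\gamma^{(i)}_j\rangle$ are the values, on the twisted basis
$(e_j^{(i)})^{(p)}$, of linear maps
\[
\xi^{(i)}:\fg^{(p)}|_\cD\to\cO_\cD,\qquad
\xi'^{(i)}:\fg^{(p)}|_\cD\to(\fq/\fq^2)|_\cD .
\]
On the overlap, modulo $\fq^2$, apply \eqref{curve} to each $\gamma_j^{(2)}$ with
respect to the $\gamma_m^{(1)}$. The resulting vectors define a linear map
$w:\fg^{(p)}\to\fg$ on the overlap in $\cD$. By \eqref{first} and \ref{second},
\begin{align}
\xi'^{(2)}-\xi'^{(1)}&=\theta_{n-1}\circ w,\label{c1}\\
\xi^{(2)}-\xi^{(1)}&=\theta_n\circ w-c(y_a^{(1)},ty_b)\,e_a^* .\label{c2}
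\end{align}
Here $e_a^*$ is the $a$-th coordinate on $\fg^{(p)}$, which is the same in both
charts.

By \eqref{c1}, the cocycle $w\bmod e_n$ is a coboundary over $\cT[\nu,\nu^{-1}]$.
The bundle $\fg|_\cD$ is pulled back from $Y_k$, so we can take the coefficient of
$\nu^0$. Thus $w\bmod e_n$ is a coboundary on the subscheme $\nu=0$. There
$\theta_n(e_n)=0$, so \eqref{c2} shows that $c(y_a^{(1)},ty_b)e_a^*$ is a
coboundary with coefficients in $\cT$.

The coefficient of $y_a^{p-1}y_b$ is a linear map $\cT\to\cO_{Y_k}$ which does not
depend on the chart. Applying it we find
\[
t\,e_a^*=\eta^{(2)}-\eta^{(1)},
\]
with $\eta^{(i)}$ a linear form on $\fg^{(p)}$ over $Y_{i,k}$. The two values
$\eta^{(i)}(e_b^{(p)})$ agree on the overlap, so they are a constant $\beta\in k$.
Evaluation on $(e_a^{(2)})^{(p)}=(e_a^{(1)})^{(p)}+t^pe_b^{(p)}$ shows that
$t+\beta t^p$ is a coboundary on $Y_k$. This contradicts the choice of $t$.

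\subsection{Case of the local pair, $n\ge5$}\label{loc}
Put $a=n-4$ and $I=\{n-3,n-2,n-1\}$. For $m\in I$ let $v_m=N_{ma}$ and
$y_m=x_{nm}$. Let $A'$ be the quotient of the chart by $\fq^2$, the $v_m^p$, the
$N_{ij}$ other than the $v_m$, and the $x_{nj},x_{n-1,j}$ with $j\le a$. By
\eqref{rel},
\[
A'/\fq=\Gamma[[\nu]],\qquad
\Gamma=k[v_m,y_m:m\in I]\Big/\Big(v_m^p,\ y_m^p,\ \sum_{m\in I}v_my_m\Big).
\]
Moreover the $\Gamma((\nu))$-module $\fq A'[\nu^{-1}]$ is generated by the
$\theta_{n-1,m}$, $m\in I$, with the single relation $\sum v_m\theta_{n-1,m}=0$.

Choose curves $\gamma_m$ over $A'$ tangent to $e_m$ modulo $\fq$. Write
$\dot\gamma_a^{[p]}=\sum b_m\dot\gamma_m$. Modulo $\fq$ we have $b_m=v_m$ for
$m\in I$ and $b_m=0$ otherwise. In particular every $b_m^p$ is zero. So
\eqref{curve} and \eqref{frob} give a vector $w$ such that, for every character
$\chi$,
\begin{equation}\label{last}
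(z_a^p,\xi_a^p)=\sum_m(b_mz_m,0)+(0,d\chi(w)).
\end{equation}
Write $w\equiv\sum w_me_m$ modulo $\fq$.

Take $\chi=Z'$. By \ref{second} and $\fq^2=0$, the second component of
\eqref{last} reads $\sum_{m\in I}w_m\theta_{n-1,m}=0$. So there is
$g\in\Gamma((\nu))$ with $w_m=gv_m$ for all $m\in I$. If $g_0$ is the constant
coefficient of $g$, then $w_m\equiv g_0v_m$ modulo $\nu$.

Now take $\chi=Z$ and reduce modulo $(\fq,\nu)$. By \eqref{first} we have
$dZ(w)=g_0\sum v_my_m=0$. Call $u_1,u_2,u_3$ the three products $v_my_m$. Their sum
and their $p$-th powers vanish, so the second component of \eqref{last} reads
\[
\xi_a^p=-c(u_1,u_2)-c(-u_3,u_3)=-c(u_1,u_2).
\]
Every $p$-th power in $\Gamma$ lies in $k$, while $c(u_1,u_2)$ is nilpotent. Hence
$c(u_1,u_2)=0$. Grade $\Gamma$ by $\Z^I$, letting $\deg y_m=-\deg v_m$ be the
$m$-th basis vector. The part of degree zero is $k[u_1,u_2]/(u_1^p,u_2^p)$. In this
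ring $c(u_1,u_2)\ne0$, since its coefficient of $u_1^{p-1}u_2$ is $1$. This is a
contradiction.

\medskip
Together, \S\ref{glob} and \S\ref{loc} prove the following theorem.

\begin{thm}\label{sharp}
Let $(S,G)$ be the global pair with $n\ge3$, or the local pair with $n\ge5$. Then
the model $G$ of $\mu_{p^n,K}$ is not a closed subgroup of any smooth separated
$S$-group scheme of finite type with generic fiber $\mathbb G_{m,K}^n$. In
particular it is not the kernel of an isogeny of such groups extending $\psi_n$.
\end{thm}

\begin{thebibliography}{MRT2}
\bibitem[By]{By} N. Byott, \emph{Cleft extensions of Hopf algebras II}, Proc.
London Math. Soc. 67 (1993).
\bibitem[DR]{DR} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes
elliptiques}, in Lecture Notes in Math. 349, Springer, 1973.
\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.
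\bibitem[Gr]{Gr} C. Greither, \emph{Extensions of finite group schemes, and Hopf
Galois theory over a complete discrete valuation ring}, Math. Z. 210 (1992),
37--67.
\bibitem[Ko]{Ko} A. Koch, \emph{Primitively generated Hopf orders in characteristic
$p$}, Comm. Algebra 45 (2017).
\bibitem[La]{La} M. Lazard, \emph{Commutative formal groups}, Lecture Notes in Math.
443, Springer, 1975.
\bibitem[MRT1]{MRT1} A. M\'ezard, M. Romagny, D. Tossici, \emph{Models of group
schemes of roots of unity}, Ann. Inst. Fourier 63 (2013), 1055--1135.
\bibitem[MRT2]{MRT2} A. M\'ezard, M. Romagny, D. Tossici, \emph{Sekiguchi--Suwa
theory revisited}, J. Th\'eor. Nombres Bordeaux 26 (2014); arXiv:1104.2222.
\bibitem[SGA3]{SGA} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes},
Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem[SS]{SS} T. Sekiguchi, N. Suwa, \emph{A note on extensions of algebraic and
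formal groups IV}, Tohoku Math. J. 53 (2001).
\bibitem[TO]{TO} J. Tate, F. Oort, \emph{Group schemes of prime order}, Ann. Sci.
\'Ecole Norm. Sup. 3 (1970), 1--21.
\bibitem[To1]{To1} D. Tossici, \emph{Models of $\Z/p^2\Z$ over a d.v.r. of unequal
characteristic}, arXiv:0803.3702.
\bibitem[To2]{To2} D. Tossici, \emph{Models of $\mu_{p^2,K}$ over a discrete
valuation ring}, with an appendix by X. Caruso, J. Algebra 323 (2010);
arXiv:1001.1416.
\bibitem[Un]{Un} R. Underwood, \emph{$R$-Hopf algebra orders in $KC_{p^2}$},
J. Algebra 169 (1994).
\end{thebibliography}
\end{document}
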